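\documentclass[letterpaper,oneside,reqno]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{parskip}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathop{{}\mathbb E}}
\renewcommand{\Pr}{\mathop{{}\mathbb P}}
\newcommand{\calP}{\mathcal P}
\newcommand{\calN}{\mathcal N}
\newcommand{\calL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bV}{\mathbf V}
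\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\opnorm}[1]{\lVert #1\rVert_{\mathsf{op}}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short analysis of potential Hessian ascent]{Potential Hessian Ascent: A Short Analysis for the Sherrington--Kirkpatrick Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jekel, Sandhu and Shi proved that, under full replica symmetry breaking, their potential Hessian ascent algorithm finds near-maximizers of the Sherrington--Kirkpatrick Hamiltonian on the hypercube. We give a short proof of this theorem for the same algorithm and the same range of parameters.

The covariance of a step is computed by one Gaussian integration by parts, without free probability. Each coordinate of the iterates then defines its own Brownian motion, and is compared pathwise with the Auffinger--Chen diffusion driven by that motion. The energy is obtained from It\^o's formula for the quadratic Hamiltonian alone, so the potential is never expanded.

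The proof also improves the error term, the failure probability and the running time. In particular, for a fixed accuracy the algorithm can be run in $O(n^2)$ operations with an exponentially small probability of failure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

On the sphere, a spin glass with full replica symmetry breaking (fRSB) can be optimized by walking outward from the origin in directions where the Hessian is nearly as large as possible. This is a theorem of Subag \cite{Sub21}, who conjectured that the method would also work on the hypercube once a generalized TAP correction is added to the Hamiltonian. Jekel, Sandhu and Shi \cite{JSS} proved the conjecture for the Sherrington--Kirkpatrick (SK) model. Their algorithm, \emph{potential Hessian ascent} (PHA), takes Gaussian steps whose covariance is the imaginary part of a resolvent of the corrected Hessian.

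The algorithm is easy to state, but its analysis is long. It uses analytic subordination and an interpolation to a free semicircular operator, a Wasserstein induction for the empirical distribution of the iterates, and a third-order expansion of a regularized Legendre transform of the Parisi solution.

This paper gives a proof that needs none of these. The reason is that the potential matters only through a vector of weights $w\in\R^n$, which is proportional to the reciprocal of its curvature at the current point. A step of duration $\eta$ moves coordinate $j$ with variance about $\eta w_j^2$, and gains about $\sqrt2\,\eta\sum_j w_j$ in energy. The first fact identifies the motion of the coordinates, and the second can then simply be summed.

\subsection{Background}

\subsubsection{The model and the Parisi formula}
Let $A$ be an $n\times n$ matrix with independent $\calN(0,1/n)$ entries, so that $W=(A+A^{\mathsf T})/\sqrt2$ is a GOE matrix. The SK Hamiltonian is
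\[
H(\sigma)=\sigma\cdot A\sigma=\tfrac1{\sqrt2}\,\sigma\cdot W\sigma .
\]
For $\beta>0$ and a probability measure $\mu$ on $[0,1]$ with $F(t)=\mu([0,t])$, the Parisi PDE is
\begin{equation}\label{eq:pde}
\Phi_t+\beta^2\big(\Phi_{xx}+F(t)\Phi_x^2\big)=0,\qquad \Phi(1,x)=\log(2\cosh x).
\end{equation}
The functional $\Phi(0,0)-\beta^2\int_0^1tF(t)\,dt$ has a unique minimizer $\mu_\beta$ \cite{AC15b}. Its minimum $\calP_\beta$ is the limiting free energy \cite{Tal06}. We use only Guerra's half of this statement \cite{Gue03}: for every $n$,
\begin{equation}\label{eq:guerra}
\frac1n\E\max_{\sigma\in\{\pm1\}^n}H(\sigma)\le\frac1{\beta n}\E\log\sum_{\sigma\in\{\pm1\}^n}e^{\beta H(\sigma)}\le\frac{\calP_\beta}\beta .
\end{equation}

\subsubsection{Earlier algorithms and analyses}
Montanari \cite{Mon21} gave the first approximation scheme for the SK model under fRSB. It is a message-passing algorithm, analyzed by state evolution, and it runs in time $C(\eps)n^2$. It was extended to mixed models in \cite{AMS21}, and a fully polynomial scheme for the SK model is announced in \cite{HCKO}.

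The only analysis of PHA as an SK optimizer that we know of is that of \cite{JSS}, which is the work closest to ours. The framework has since been applied to sampling at high temperature \cite{DLSS,LSS}. The second of these papers shortens the free interpolation step in that setting by means of \cite{BBvH}.

\subsection{Main Results}

\subsubsection{The guarantee for the algorithm}
Given $\eps\in(0,1]$, we take the parameters of \cite{JSS},
\[
\beta=10/\eps,\qquad \eta=e^{-C_0\beta^2},\qquad\gamma=\eta^{1/8},
\]
where $C_0$ is any sufficiently large absolute constant. As in that paper, the algorithm has oracle access to $\mu_\beta$, to the corresponding $\Phi$, and to the derivatives of $\Phi$. Arithmetic operations, oracle calls and scalar random samples have unit cost.

\begin{assumption}[Full replica symmetry breaking]\label{ass:frsb}
$\supp\mu_\beta=[0,q]$ for some $q>0$.
\end{assumption}

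This is implied by \cite[Assumption 1.4]{JSS} for large $\beta$. A recent preprint of Lopatto \cite[Theorem 1.1]{Lop} proves it throughout the low-temperature phase, which makes the results below unconditional. Our proofs do not depend on that preprint.

PHA is recalled in Algorithm~\ref{alg:pha}. It has one more parameter $\tau$, which sets the spectral resolution of the steps.

\begin{theorem}[PHA finds a near-maximizer]\label{thm:main}
Suppose that Assumption~\ref{ass:frsb} holds and that
\begin{equation}\label{eq:tau}
\tfrac12\,n^{-1/19}\le\tau\le\eta .
\end{equation}
With probability at least $1-\exp(-n\tau^7)$ over $A$ and the random choices of Algorithm~\ref{alg:pha}, the output $\sigma^*\in\{\pm1\}^n$ satisfies
\[
\frac1nH(\sigma^*)\ge\frac{\calP_\beta}\beta-\frac\eps{10}
\qquad\text{and}\qquad
H(\sigma^*)\ge\Big(1-\frac\eps2\Big)\max_{\sigma\in\{\pm1\}^n}H(\sigma).
\]
The same holds for an implementation that runs in time $e^{O(1/\eps^2)}\,n^2\tau^{-3}\log(1/\tau)$.
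\end{theorem}

The choice made in \cite{JSS} is $\tau=n^{-\delta}/\sqrt2$, and it gives their main theorem.

\begin{corollary}[The theorem of Jekel, Sandhu and Shi]\label{cor:jss}
Suppose that Assumption~\ref{ass:frsb} holds. Let $\delta\in(0,1/19]$, $n\ge\eta^{-90}$ and $\tau=n^{-\delta}/\sqrt2$. Then PHA runs in time $\widetilde O(n^{2+3\delta}e^{O(1/\eps^2)})$, and with probability $1-\exp(-\Omega(n^{1-7\delta}))$,
\[
\frac1nH(\sigma^*)\ge\frac{\calP_\beta}\beta-\frac\eps{10}-O_\eps(n^{-\delta}).
\]
Once $n^\delta\ge1/\eta$, we also have $H(\sigma^*)\ge(1-\eps/2)\max_\sigma H(\sigma)$ with this probability.
\end{corollary}

For comparison, \cite[Theorem 1.5]{JSS} has running time $\widetilde O(n^{2+4\delta}e^{O(1/\eps^2)})$, failure probability $n\eta^{-2}\exp(-\Omega(n^{2/9-4\delta}))$, additive error $\eps/5+O(\eps^2)+O_\eps(n^{-\min(1/24,\delta/4)})$, and approximation ratio $1-\eps/2-O(\eps^2)-o_n(1)$. Each of these follows from Corollary~\ref{cor:jss}. Theorem~\ref{thm:main} also allows $\tau=\eta$, which gives running time $e^{O(1/\eps^2)}n^2$ and failure probability $e^{-c(\eps)n}$.

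\subsubsection{Ingredients in the analysis}
We keep the three stages of \cite{JSS} and replace the argument in each.
\begin{enumerate}
\item \textbf{The covariance of a step} (\S\ref{sec:rmt}). Integration by parts gives an approximate self-consistent equation for the expected resolvent. At the point where PHA evaluates the resolvent, this equation is stable by the inequality $2ab\le a^2+b^2$. The edge of the spectrum never has to be located.
\item \textbf{The motion of the coordinates} (\S\ref{sec:sde}). Dividing the increments of a coordinate by their standard deviations produces an exact Brownian motion, and hence an exact copy of the Auffinger--Chen diffusion. These $n$ copies are dependent, but their averages concentrate because they are stochastic integrals with small quadratic variation. One Gr\"onwall estimate shows that the iterates follow them. This replaces the Wasserstein induction, the nets of test functions and the auxiliary regularized SDE.
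\item \textbf{The energy} (\S\ref{sec:energy}). Since $H$ is quadratic, its expected gain in a step is a trace, which the first stage has already computed. This replaces the Taylor expansion, together with the primal PDE and the continuity estimates that support it.
\end{enumerate}

Several ideas are taken from \cite{JSS}: the algorithm itself, the use of a net to treat all diagonal matrices at once, the comparison with the diffusion in primal coordinates, the inequality $|\Phi_{xxx}|\le2\Phi_{xx}$, and the rounding argument. We prove everything we use from that paper. The results quoted without proof are \eqref{eq:guerra}, the basic properties of the Parisi PDE in Proposition~\ref{prop:known}, and the textbook facts (T1)--(T6) in Appendix~\ref{app:tools}. Other borrowed techniques are credited where they appear.

\subsection{Notation}
Throughout, $\lambda=\sqrt2\,\beta$. For $x\in\R^n$, scalar functions act coordinatewise, and
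\[
\avg{x}=\frac1n\sum_jx_j,\qquad\norm{x}=\avg{x^2}^{1/2}.
\]
The dot product is not normalized. For matrices, $\tr$ is the trace divided by $n$, and scalars stand for multiples of the identity. The quadratic variation of a martingale $N$ is $[N]$.

The letters $c,C$ denote positive absolute constants that do not depend on $C_0$. Since $C_0$ is large, we may assume that $e^{C\beta^2}\le\gamma^{-1/8}$ for each such $C$ that occurs. In \S\S\ref{sec:rmt}--\ref{sec:energy}, until the final proof, we assume \eqref{eq:tau}, so that
\[
1/n\le C\tau^{19},\qquad\tau\le\eta=\gamma^8 .
\]

\section{The Parisi PDE \& the Auffinger--Chen Diffusion}\label{sec:pde}

This section contains the one-dimensional part of the proof. For a standard Brownian motion $B$, the Auffinger--Chen diffusion \cite{AC15b} and its two companions are
\begin{equation}\label{eq:ac}
X_t=\lambda B_t+\lambda^2\int_0^tF(s)\Phi_x(s,X_s)\,ds,\qquad Y_t=\Phi_x(t,X_t),\qquad V_t=\Phi_{xx}(t,X_t).
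\end{equation}

\subsection{Regularity of the Parisi solution}

\begin{proposition}[Known properties of $\Phi$]\label{prop:known}\mbox{}
\begin{enumerate}
\item For every $\mu$, the $x$-derivatives of $\Phi$ of positive order are bounded and continuous on $[0,1]\times\R$, with $|\Phi_x|\le1$ and $0<\Phi_{xx}\le1$. They converge uniformly when $\mu$ converges weakly. It\^o's formula applies to $\Phi$ and its $x$-derivatives. See \cite[Propositions 1 and 2]{AC15a} and \cite[Lemma 16 and Proposition 22]{JT16}.
\item If $\mu=\mu_\beta$, then $\E Y_t^2=t$ for all $t\in\supp\mu_\beta$. See \cite[Theorem 5]{AC15a} and \cite[Proposition 1]{Che17}.
\end{enumerate}
\end{proposition}

Write $u_l=\partial_x^l\Phi$, and let $\calL=\partial_t+\beta^2\partial_{xx}+\lambda^2Fu_1\partial_x$ be the space-time generator of $X$. Differentiating \eqref{eq:pde} gives
\begin{equation}\label{eq:gen}
\calL\Phi=\beta^2Fu_1^2,\qquad\calL u_1=0,\qquad\calL u_2=-\lambda^2Fu_2^2,\qquad\calL u_3=-3\lambda^2Fu_2u_3 .
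\end{equation}
Since $\Phi$ is even in $x$, we have $Y_0=0$. By \eqref{eq:gen},
\begin{equation}\label{eq:ito}
dY_t=\lambda V_t\,dB_t,\qquad dV_t=-\lambda^2F(t)V_t^2\,dt+\lambda\Phi_{xxx}(t,X_t)\,dB_t .
\end{equation}

The next inequality is proved in \cite[\S2.4]{JSS} with Ruelle probability cascades. We use a maximum principle instead. Similar arguments, including a sign condition on $u_3+2Fu_1u_2$, appear in \cite{Lop}.

\begin{lemma}[Third derivative bound]\label{lem:third}
For every $\mu$, we have $|\Phi_{xxx}|\le2\Phi_{xx}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:known}(1) we may take $F$ to be a step function. As $|u_1|\le1$, it suffices to show that the two functions
\[
g_\pm=2(1-F)u_2\pm(u_3+2Fu_1u_2)
\]
are nonnegative. We argue backward from $t=1$, where $F=1$, $u_1=\tanh x$ and $g_\pm=0$. When $F$ drops by $a>0$, the function $g_\pm$ increases by $2au_2(1\mp u_1)\ge0$. On an interval where $F$ is constant, \eqref{eq:gen} gives $\calL(u_1u_2)=\lambda^2u_2(u_3-Fu_1u_2)$, and therefore
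\[
\calL g_\pm=-\lambda^2Fu_2\,g_\pm .
\]
This equation is linear with bounded coefficients, and $g_\pm$ is bounded. By the Feynman--Kac formula, nonnegativity propagates backward across the interval.
\end{proof}

We record three consequences of these bounds. For $0\le s\le t\le1$ with $t-s\le\eta$,
\begin{equation}\label{eq:moments}
\E|X_t|\le\lambda+\lambda^2,\qquad\E V_t\le\E V_s,\qquad\E(V_t-V_s)^2\le2\lambda^4\eta^2+8\lambda^2\eta\le\gamma .
\end{equation}
Moreover, \eqref{eq:ac} is an integral equation with $\lambda^2$-Lipschitz drift, and it can be solved for every continuous path $B$. By Gr\"onwall's inequality, the map $B\mapsto X$ is $\lambda e^{\lambda^2}$-Lipschitz in the supremum norm. By Lemma~\ref{lem:third}, the map $B\mapsto V$ is $2\lambda e^{\lambda^2}$-Lipschitz.

\subsection{Identities under fRSB}
From now on $\mu=\mu_\beta$ and Assumption~\ref{ass:frsb} holds. The integral below is the energy reached by Montanari's algorithm. Related computations are in \cite[\S3]{Mon21}, \cite[\S2.5]{JSS} and \cite[\S2]{HBC}.

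\begin{lemma}[Normalization and limiting energy]\label{lem:frsb}
We have $\lambda^2\E V_t^2=1$ for $t\in[0,q]$, and $\lambda^{-2}\le1-q\le\lambda^{-1}$. Furthermore,
\[
2\beta^2\int_0^q\E V_t\,dt\ge\calP_\beta-\log2-\tfrac14 .
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:known}(2) and \eqref{eq:ito}, $t=\E Y_t^2=\lambda^2\int_0^t\E V_s^2\,ds$ on $[0,q]$. The integrand is continuous, so the first claim follows. Since $F=1$ on $[q,1]$, we have $\Phi(q,x)=\log(2\cosh x)+\beta^2(1-q)$. Thus $V_q=1-Y_q^2$, and $1-q=\E V_q$ lies between $\E V_q^2$ and $(\E V_q^2)^{1/2}$. This is the second claim.

By \eqref{eq:ac}--\eqref{eq:ito}, the process $X_tY_t-\Phi(t,X_t)$ has drift $2\beta^2V_t+\beta^2F(t)Y_t^2$. It starts at $-\Phi(0,0)$. At time $q$ it is at least $-\log2-\beta^2(1-q)$, because $x\tanh x\ge\log\cosh x$. Taking expectations,
\[
2\beta^2\int_0^q\E V_t\,dt\ge\Phi(0,0)-\beta^2\int_0^qtF(t)\,dt-\beta^2(1-q)-\log2=\calP_\beta-\frac{\beta^2(1-q)^2}2-\log2 .
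\]
Finally, $\beta^2(1-q)^2\le1/2$ by the second claim.
\end{proof}

\section{The Algorithm \& Its Running Time}\label{sec:alg}

Here we restate PHA in units that remove $\beta$ from the linear algebra, and then describe how to implement it.

\subsection{The potential and the weights}
Up to a function of time alone, the objective of PHA is
\[
\beta H(\sigma)-\sum_j\tilde\Lambda(t,\sigma_j),\qquad\text{where}\quad\tilde\Lambda(t,y)=\sup_{x\in\R}\Big(xy-\Phi(t,x)-\frac\gamma2x^2\Big).
\]
Its Hessian is $\lambda W-\diag(1/v(t,\sigma_j))$, where $v=1/\tilde\Lambda_{yy}$. By Legendre duality, $v$ is determined by
\begin{equation}\label{eq:v}
v\big(t,\Phi_x(t,x)+\gamma x\big)=\Phi_{xx}(t,x)+\gamma .
\end{equation}
Hence $\gamma\le v\le1+\gamma$, and $|v_y|=|\Phi_{xxx}|/(\Phi_{xx}+\gamma)\le2$ by Lemma~\ref{lem:third}. It follows that for all $x,y\in\R$,
\begin{equation}\label{eq:vlip}
|v(t,y)-\Phi_{xx}(t,x)|\le2|y-\Phi_x(t,x)|+2\gamma|x|+\gamma .
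\end{equation}
Nothing else about the potential will be needed.

\subsection{Potential Hessian ascent}

\begin{definition}[Resolvent associated with a weight vector]\label{def:res}
Let $0<\tau\le1/\sqrt2$. Call $w\in[\gamma/2,2/\gamma]^n$ \emph{admissible} if $\norm w=1$. For such $w$, set
\begin{gather*}
D=\diag(1/w_j),\qquad M=(i\tau+D)^{-1},\qquad z=i\tau+\tr M,\qquad\theta=\im z,\\
G=(z+D-W)^{-1},\qquad P(w)=-\tau^{-1}\im G .
\end{gather*}
\end{definition}

Jensen's inequality gives $\tr|M|^2=\avg{w^2/(1+\tau^2w^2)}\le1/(1+\tau^2)$. Therefore
\begin{equation}\label{eq:theta}
\tr|M|^2\le1-\frac{\tau^2}2,\qquad\theta=\tau(1-\tr|M|^2)\in\Big[\frac{\tau^3}2,\tau\Big],\qquad\opnorm G\le\frac1\theta,\qquad0\preceq P(w)\preceq\frac2{\tau^4}.
\end{equation}

Let $K=\lceil q/\eta\rceil$, $t_k=k\eta$ and $T=t_K$. Then $t_k<q$ for $k<K$, and $q\le T\le1$ by Lemma~\ref{lem:frsb}.

\begin{algorithm}[ht]
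\caption{Potential Hessian Ascent \cite{JSS}}\label{alg:pha}
\begin{algorithmic}[1]
\State $\sigma_0\gets0$
\For{$k=0,\dots,K-1$}
\State $v_k\gets v(t_k,\sigma_k)$ and $w_k\gets v_k/\norm{v_k}$
\State $\Pi_k\gets$ the orthogonal projection onto $\sigma_k^\perp$
\State sample $\xi_k\sim\calN(0,\Gamma_k)$, where $\Gamma_k=\Pi_kP(w_k)\Pi_k$
\State $\sigma_{k+1}\gets\sigma_k+\sqrt\eta\,\xi_k$
\EndFor
\State $\tilde\sigma\gets$ the point of $[-1,1]^n$ nearest to $\sigma_K$
\State \textbf{return} a random $\sigma^*\in\{\pm1\}^n$ with independent coordinates and mean $\tilde\sigma$
\end{algorithmic}
\end{algorithm}

\begin{remark}[Comparison of notation]
With $\tau=n^{-\delta}/\sqrt2$, the quantities $2\beta A_{\mathrm{sym}}$, $D(t_k,\sigma_k)$, $b$, $\tilde a+i\tilde b$ and $Q_k^2$ of \cite[\S\S4--5]{JSS} equal $\lambda W$, $\lambda D$, $\lambda\tau$, $\lambda z$ and $\Gamma_k$. So these are exactly the iterates analyzed there. The scalar normalization of the diagonal part of the Hessian, which is our division by $\norm{v_k}$, is left implicit in their pseudocode and is specified at the start of their \S5.
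\end{remark}

\subsection{Implementation}
To cover numerical error, we analyze every version of Algorithm~\ref{alg:pha} in which the vector $v_k\in[\gamma,1+\gamma]^n$ and the covariance $\Gamma_k$ are functions of $(A,\sigma_k)$ satisfying
\begin{equation}\label{eq:tol}
\max_j|v_{k,j}-v(t_k,\sigma_{k,j})|\le\gamma,\qquad\opnorm{\Gamma_k-\Pi_kP(w_k)\Pi_k}\le6\tau .
\end{equation}
This includes the exact algorithm. In every such version, $w_k$ is admissible.

\begin{proposition}[Running time]\label{prop:time}
For $0<\tau\le1/\sqrt2$, there is an implementation that runs in time $e^{O(\beta^2)}n^2\tau^{-3}\log(1/\tau)$ and satisfies \eqref{eq:tol} whenever $\opnorm W\le3$.
\end{proposition}

\begin{proof}
The solution $x$ of $\Phi_x(t,x)+\gamma x=y$ lies within $1/\gamma$ of $y/\gamma$. Bisection finds it to accuracy $\gamma/2$ in $O(\log(1/\gamma))$ steps. Since $\Phi_{xx}$ is $2$-Lipschitz, the right side of \eqref{eq:v} then gives a suitable $v_k$.

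To sample a step we solve a linear system with a Gaussian right-hand side, as in \cite{PY10}. Put $J=\re z+D-W$ and $S=J^2+\theta^2$, so that $P(w_k)=(\theta/\tau)S^{-1}$. We have $|\re z|\le1$, so the spectrum of $S$ lies in $[\theta^2,9/\gamma^2]$ when $\opnorm W\le3$. By (T6) there is a polynomial $p$ of degree $O(\gamma^{-1}\tau^{-3}\log(1/\tau))$ with $|xp(x)-1|\le\tau^5$ on this interval. For independent standard Gaussian vectors $g,g'$, let
\[
\xi_k=\sqrt{\theta/\tau}\;\Pi_k\,p(S)(Jg+\theta g').
\]
This vector is exactly Gaussian, with covariance $\Gamma_k=\Pi_k(Sp(S))^2P(w_k)\Pi_k$. By \eqref{eq:theta}, the error in \eqref{eq:tol} is at most $3\tau^5\cdot2\tau^{-4}$. Each of the $K\le1/\eta$ steps costs $O(n^2\deg p)$ operations.
\end{proof}

\section{Random Matrix Analysis of a Single Step}\label{sec:rmt}

The aim of this section is to establish three properties of the covariance of a step. Because $w_k$ depends on $A$, they must hold for all weight vectors simultaneously.

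\begin{theorem}[Covariance of a step]\label{thm:cov}
With probability at least $1-3e^{-n/4}$, we have $\opnorm W\le3$ and the following holds. Let $w$ be admissible, let $\Pi$ be an orthogonal projection of rank at least $n-1$, and let $\Gamma\succeq0$ satisfy $\opnorm{\Gamma-\Pi P(w)\Pi}\le6\tau$. Then:
\begin{enumerate}
\item \textbf{Operator norm:} $\opnorm\Gamma\le3\tau^{-4}$.
\item \textbf{Coordinate variances:} $\frac1n\sum_j|\Gamma_{jj}-w_j^2|\le C\tau$.
\item \textbf{Energy gain:} $|\tr(W\Gamma)-2\avg w|\le C\tau/\gamma$.
\end{enumerate}
\end{theorem}

We show that $G$ and $M$ have nearly the same diagonal by testing against real diagonal matrices $U$ with $\opnorm U\le1$. Fix such a $U$ and an admissible $w$. Since $dG=G\,dW\,G$, we have $|d\tr(UG)|\le\theta^{-2}n^{-1/2}\norm{dW}_{\mathsf F}$, where $\norm\cdot_{\mathsf F}$ is the Frobenius norm. So $\tr(UG)$ is a $\sqrt2/(n\theta^2)$-Lipschitz function of the standard Gaussian variables $\sqrt nA_{jl}$. Applying (T1) to its real and imaginary parts gives
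\begin{equation}\label{eq:conc}
\E|\tr(UG)-\E\tr(UG)|\le\frac C{n\theta^2},\qquad\Pr\big(|\tr(UG)-\E\tr(UG)|>\tau^2\big)\le4e^{-cn^2\tau^{16}}.
\end{equation}

\subsection{The expected resolvent}
We derive Pastur's self-consistent equation by the usual integration by parts; see \cite{PS11}. The condition $\tr|M'|^2\le1$ below is familiar from Biane's work \cite{Bia97}.

\begin{lemma}[Mean of the resolvent]\label{lem:mean}
For fixed $w$ and $U$ as above, $|\E\tr(UG)-\tr(UM)|\le C\tau^5$.
\end{lemma}

\begin{proof}
We have $\E W_{ab}W_{jl}=(\delta_{aj}\delta_{bl}+\delta_{al}\delta_{bj})/n$, and $G$ is symmetric. Gaussian integration by parts therefore gives
\[
\E[WG]=\E[(\tr G)G]+\tfrac1n\E[G^2].
\]
Put $\omega=z-\E\tr G$ and $M'=(\omega+D)^{-1}$. As $\im\tr G\le0$, we have $\im\omega\ge\theta$ and $\opnorm{M'}\le1/\theta$. Taking expectations in $(z+D)G=1+WG$, we obtain
\[
(\omega+D)\E G=1+\E[(\tr G-\E\tr G)G]+\tfrac1n\E[G^2].
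\]
By \eqref{eq:conc} with $U=1$, the last two terms have operator norm at most $C/(n\theta^3)$. Hence
\begin{equation}\label{eq:approx}
\opnorm{\E G-M'}\le\frac C{n\theta^4}\le C\tau^7 .
\end{equation}

It remains to compare $M'$ with $M$. Let $r=\tr M'-\E\tr G$, so that $|r|\le C\tau^7\le\theta$ and
\begin{equation}\label{eq:selfcons}
\omega+\tr M'=z+r=i\tau+\tr M+r .
\end{equation}
Taking imaginary parts gives $(\im\omega)(1-\tr|M'|^2)=\theta+\im r\ge0$. Thus $\tr|M'|^2\le1$. Both $M$ and $M'$ are diagonal, so by \eqref{eq:theta},
\[
\tr|MM'|\le\tfrac12\big(\tr|M|^2+\tr|M'|^2\big)\le1-\tau^2/4 .
\]
Since $M-M'=(\omega-i\tau)MM'$, equation \eqref{eq:selfcons} reads $(\omega-i\tau)(1-\tr(MM'))=r$. Consequently
\[
|\tr(U(M-M'))|\le|\omega-i\tau|\le4|r|/\tau^2\le C\tau^5 .
\]
Together with \eqref{eq:approx}, this proves the lemma.
\end{proof}

\subsection{Conclusion of the random matrix argument}

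\begin{proof}[Proof of Theorem~\ref{thm:cov}]
We first show that, with probability at least $1-e^{-n}$,
\begin{equation}\label{eq:unif}
|\tr(U(G-M))|\le C\tau^2\opnorm U\qquad\text{for all admissible $w$ and all real diagonal $U$.}
\end{equation}
By convexity, only the $2^n$ diagonal sign matrices $U$ need be considered. The diagonal of $D$ lies in $[0,2/\gamma]^n$. Cover this set by at most $\tau^{-11n}$ cubes of side $\tau^{10}$, and choose one $D$ coming from an admissible $w$ in each cube that contains one. By \eqref{eq:conc} and Lemma~\ref{lem:mean}, the bound holds at all chosen points except with probability
\[
4(2\tau^{-11})^ne^{-cn^2\tau^{16}}\le e^{-n},
\]
where we used $n\tau^{16}\ge c\tau^{-3}$. Within a cube, the resolvent identity shows that $M$ and $z$ vary by at most $\tau^8$, and then that $G$ varies by at most $2\tau^8\cdot4\tau^{-6}$, in operator norm. This proves \eqref{eq:unif}. By (T2), we may also assume $\opnorm W\le3$.

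Write $P=P(w)$. Claim (1) follows from \eqref{eq:theta}. The matrix $P-\Pi P\Pi$ has rank at most $2$ and norm at most $4\tau^{-4}$. So for every matrix $U$,
\[
|\tr(U(\Gamma-P))|\le(6\tau+8\tau^{-4}/n)\opnorm U\le7\tau\opnorm U .
\]
It is therefore enough to prove (2) and (3) with $P$ in place of $\Gamma$.

For (2), note that $-\im M_{jj}/\tau=w_j^2/(1+\tau^2w_j^2)$. Taking imaginary parts in \eqref{eq:unif} and maximizing over sign matrices gives
\[
\frac1n\sum_j|P_{jj}-w_j^2|\le C\tau+\tau^2\avg{w^4}\le C\tau+4\tau^2/\gamma^2\le C\tau .
\]

For (3), apply \eqref{eq:unif} with $U=1$ and $U=D$ in the identity $WG=(z+D)G-1$. This yields
\[
\tr(WG)=\tr((z+D)M)-1+O(\tau^2/\gamma)=(\tr M)^2+O(\tau^2/\gamma).
\]
Since $\avg{w^2}=1$ and $\avg{w^3}\le2/\gamma$, we have $\tr M=\avg{w/(1+i\tau w)}=\avg w-i\tau+O(\tau^2/\gamma)$. Hence $\tr(WP)=-\tau^{-1}\im\tr(WG)=2\avg w+O(\tau/\gamma)$.
\end{proof}

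\section{Coupling with the Auffinger--Chen Diffusion under fRSB}\label{sec:sde}

In this section $A$ is a fixed matrix in the event of Theorem~\ref{thm:cov}. We compare each coordinate of the iterates with a copy of $Y$ driven by the same noise. This is the synchronous coupling used for propagation of chaos \cite{Szn91}, except that here the noises are correlated.

Let $Z,Z'$ be independent standard Brownian motions in $\R^n$. We realize the iterates as $\sigma_k=\sigma(t_k)$, where $\sigma(0)=0$ and
\[
d\sigma(t)=\Gamma_k^{1/2}\,dZ_t\qquad\text{for }t\in[t_k,t_{k+1}).
\]
Inside time integrals, $k$ always denotes the index of the current interval. Define $B^j_0=0$ and
\begin{equation}\label{eq:bm}
dB^j_t=\frac{d\sigma_j(t)+\gamma\,dZ'_{t,j}}{s_{k,j}},\qquad s_{k,j}=\big((\Gamma_k)_{jj}+\gamma^2\big)^{1/2}.
\end{equation}
The extra noise $Z'$ serves only to keep the denominators away from zero. By L\'evy's characterization, each $B^j$ is a standard Brownian motion on $[0,T]$ in the filtration of $(Z,Z')$. By Theorem~\ref{thm:cov}(1), the matrix of covariation rates $R_{jl}=d[B^j,B^l]/dt$ satisfies
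\begin{equation}\label{eq:R}
\opnorm R\le(\opnorm{\Gamma_k}+\gamma^2)/\gamma^2\le\tau^{-5}.
\end{equation}
Let $X^j,Y^j,V^j$ be the processes \eqref{eq:ac} driven by $B^j$, and collect them into vectors $\bX_t,\bY_t,\bV_t\in\R^n$.

\begin{theorem}[The iterates follow the diffusion]\label{thm:coupling}
With probability at least $1-10Ke^{-n\tau^6}$,
\[
\sup_{t\le T}\norm{\sigma(t)-\bY_t}\le\gamma^{1/4}\qquad\text{and}\qquad\avg{w_k}\ge\lambda\E V_{t_k}-\gamma^{1/4}\quad\text{for all }k<K .
\]
\end{theorem}

\subsection{Concentration for correlated Brownian motions}
The following lemma adapts the stochastic calculus proof of Gaussian concentration \cite{CIS76}.

\begin{lemma}[Averages of path functionals]\label{lem:lln}
Let $\Psi:C[0,T]\to\R$ be $\gamma^{-1}$-Lipschitz in the supremum norm. Then
\[
\Pr\Big(\Big|\frac1n\sum_j\Psi(B^j)-\E\Psi(B)\Big|>\gamma\Big)\le2e^{-n\tau^6}.
\]
\end{lemma}

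\begin{proof}
Suppose first that $\Psi$ is a smooth function $\psi$ of finitely many values of the path, so that $\sum_l|\partial_l\psi|\le\gamma^{-1}$. Clark's formula (T4), applied to each $B^j$ separately, gives
\[
\Psi(B^j)-\E\Psi(B)=\int_0^Th^j_t\,dB^j_t\qquad\text{with }|h_t^j|\le\gamma^{-1}.
\]
These integrals are martingales in the common filtration. By \eqref{eq:R}, their average has quadratic variation $n^{-2}\int_0^Th_t\cdot Rh_t\,dt\le1/(n\gamma^2\tau^5)$. Now (T3) bounds the probability by $2\exp(-n\gamma^4\tau^5/2)\le2e^{-n\tau^6}$.

A general $\Psi$ is a pointwise limit of such functionals: evaluate it on piecewise linear interpolations of the path, and mollify. The bound passes to the limit by Fatou's lemma.
\end{proof}

Apply the lemma to $V_{t_k}$, $\lambda^2V_{t_k}^2$ and $|X_{t_k}|$ for each $k<K$, and to $\int_0^T(V_t-V_{t_k})^2\,dt$. By \S\ref{sec:pde}, these $3K+1$ functionals have Lipschitz constants at most $8\lambda^3e^{\lambda^2}\le\gamma^{-1}$. We evaluate their means by Lemma~\ref{lem:frsb} and \eqref{eq:moments}, and use $|a-1|\le|a^2-1|$ for $a\ge0$. Except with probability $8Ke^{-n\tau^6}$, we obtain for all $k<K$
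\begin{equation}\label{eq:good}
\begin{gathered}
\avg{\bV_{t_k}}\ge\E V_{t_k}-\gamma,\qquad\big|\lambda\norm{\bV_{t_k}}-1\big|\le\gamma,\qquad\avg{|\bX_{t_k}|}\le2\lambda^2,\\
\int_0^T\norm{\bV_t-\bV_{t_k}}^2\,dt\le2\gamma .
\end{gathered}
\end{equation}

\subsection{Controlling the weights}

\begin{lemma}[Weights versus diffusion coefficients]\label{lem:weights}
On the event \eqref{eq:good}, for every $k<K$,
\[
\norm{w_k-\lambda\bV_{t_k}}\le4\lambda\norm{\sigma_k-\bY_{t_k}}+9\lambda^2\sqrt\gamma .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:vlip}, \eqref{eq:tol} and the trivial bound $|v_{k,j}-V^j_{t_k}|\le2$,
\[
|v_{k,j}-V^j_{t_k}|\le2|\sigma_{k,j}-Y^j_{t_k}|+2\min\big\{1,\gamma(1+|X^j_{t_k}|)\big\}.
\]
Since $\min\{1,a\}^2\le a$ for $a\ge0$, this gives $\norm{v_k-\bV_{t_k}}\le2\norm{\sigma_k-\bY_{t_k}}+4\lambda\sqrt\gamma$. Next, $w_k$ is the unit vector in the direction of $v_k$, so
\[
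\norm{w_k-\lambda v_k}=\big|1-\lambda\norm{v_k}\big|\le\gamma+\lambda\norm{v_k-\bV_{t_k}} .
\]
Thus $\norm{w_k-\lambda\bV_{t_k}}\le\gamma+2\lambda\norm{v_k-\bV_{t_k}}$, and the claim follows.
\end{proof}

\subsection{Conclusion of the coupling argument}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
Let $\Delta_t=\norm{\sigma(t)-\bY_t}^2$. By \eqref{eq:ito} and \eqref{eq:bm},
\[
d(\sigma_j-Y^j)=(s_{k,j}-\lambda V^j_t)\,dB^j_t-\gamma\,dZ'_{t,j}.
\]
It\^o's formula therefore gives
\begin{equation}\label{eq:delta}
\Delta_t\le N_t+2\gamma^2+2\int_0^t\norm{s_k-\lambda\bV_u}^2\,du,\qquad N_t=\frac2n\int_0^t(\sigma-\bY)\cdot d(\sigma-\bY).
\end{equation}
Let $\zeta$ be the first time that $\Delta_t=1$, or $T$ if there is no such time. The covariation rate of $d\sigma-d\bY$ has operator norm at most $2\opnorm{\Gamma_k}+2\lambda^2\opnorm R\le4\lambda^2\tau^{-5}$. Hence $[N]_\zeta\le16\lambda^2/(n\tau^5)$. By (T3), $\sup_{t\le\zeta}|N_t|\le\gamma$ except with probability $2e^{-n\tau^6}$. From here on we assume this bound and \eqref{eq:good}.

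Decompose
\[
s_k-\lambda\bV_u=(s_k-w_k)+(w_k-\lambda\bV_{t_k})+\lambda(\bV_{t_k}-\bV_u).
\]
For the first term, Theorem~\ref{thm:cov}(2) gives $\norm{s_k-w_k}^2\le\avg{|s_k^2-w_k^2|}\le C\tau+\gamma^2\le\gamma$. The second is bounded by Lemma~\ref{lem:weights}, and the third by \eqref{eq:good}. So \eqref{eq:delta} becomes
\[
\Delta_t\le C\lambda^4\gamma+C\lambda^2\int_0^t\sup_{u'\le u}\Delta_{u'}\,du\qquad\text{for }t\le\zeta .
\]
By Gr\"onwall's inequality, $\sup_{t\le\zeta}\Delta_t\le e^{C\beta^2}\gamma\le\sqrt\gamma<1$. Hence $\zeta=T$, and the first claim follows. For the second, \eqref{eq:good} and Lemma~\ref{lem:weights} give
\[
\avg{w_k}\ge\lambda\avg{\bV_{t_k}}-\norm{w_k-\lambda\bV_{t_k}}\ge\lambda\E V_{t_k}-e^{C\beta^2}\sqrt\gamma\ge\lambda\E V_{t_k}-\gamma^{1/4}.\qedhere
\]
\end{proof}

\section{Energy Analysis}\label{sec:energy}

It remains to add up the gains from Theorem~\ref{thm:cov}(3) and to round.

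\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $A$ in the event of Theorem~\ref{thm:cov} such that also $\max_j|W_{jj}|\le\gamma$. The last condition fails with probability at most $2ne^{-n\gamma^2/4}$. We work on the event of Theorem~\ref{thm:coupling}. There $\norm{\sigma(t)}\le2$ for all $t\le T$, because $\bY_t\in[-1,1]^n$.

\emph{Energy of the last iterate.} By It\^o's formula,
\[
\frac1nH(\sigma_K)=N'_T+\frac\eta{\sqrt2}\sum_{k<K}\tr(W\Gamma_k),\qquad N'_t=\frac{\sqrt2}n\int_0^tW\sigma\cdot d\sigma .
\]
On our event $[N']_T\le C/(n\tau^4)$. By (T3), we may assume $|N'_T|\le\gamma$ after discarding probability $2e^{-n\tau^6}$. Theorems~\ref{thm:cov}(3) and~\ref{thm:coupling} now give
\[
\frac1nH(\sigma_K)\ge\sqrt2\,\eta\sum_{k<K}\avg{w_k}-2\gamma\ge2\beta\eta\sum_{k<K}\E V_{t_k}-C\gamma^{1/4}\ge2\beta\int_0^q\E V_t\,dt-C\gamma^{1/4}.
\]
The last step uses that $\E V_t$ is nonnegative and nonincreasing, and that $T\ge q$.

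\emph{Truncation and rounding.} Since $\bY_T$ lies in the cube, $\norm{\tilde\sigma-\sigma_K}\le\norm{\bY_T-\sigma_K}\le\gamma^{1/4}$. As $\opnorm W\le3$, truncation changes $H/n$ by at most $C\gamma^{1/4}$. Given $\tilde\sigma$, the vector $\xi=\sigma^*-\tilde\sigma$ has independent centered coordinates bounded by $2$, and
\[
\sqrt2\,\big(H(\sigma^*)-H(\tilde\sigma)\big)=2\,\xi\cdot W\tilde\sigma+\xi\cdot W\xi .
\]
The right side has mean $\sum_jW_{jj}(1-\tilde\sigma_j^2)\ge-\gamma n$. Both $W\tilde\sigma\cdot W\tilde\sigma$ and $\norm W_{\mathsf F}^2$ are at most $9n$. So by (T5), the right side is at least $-2\gamma n$ except with probability $4e^{-c\gamma^2n}$. Combining these bounds with Lemma~\ref{lem:frsb} and $\log2+\frac14<0.95$, we obtain
\[
\frac1nH(\sigma^*)\ge\frac{\calP_\beta-0.95}\beta-C\gamma^{1/4}\ge\frac{\calP_\beta-1}\beta=\frac{\calP_\beta}\beta-\frac\eps{10}.
\]

\emph{Comparison with the maximum.} The maximum of $H/n$ over $\{\pm1\}^n$ is an $n^{-1/2}$-Lipschitz function of $\sqrt nA$. By \eqref{eq:guerra} and (T1), it is at most $\calP_\beta/\beta+\eps/4$ except with probability $2e^{-n\eps^2/32}$. Choosing the spins greedily one at a time gives expected energy $\sum_{j<n}2\sqrt{j/(\pi n)}$. Letting $n\to\infty$ in \eqref{eq:guerra} therefore shows that $\calP_\beta/\beta\ge4/(3\sqrt\pi)>3/4$. It follows that
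\[
\frac{\calP_\beta}\beta-\frac\eps{10}\ge\Big(1-\frac\eps2\Big)\Big(\frac{\calP_\beta}\beta+\frac\eps4\Big)\ge\Big(1-\frac\eps2\Big)\frac1n\max_\sigma H(\sigma).
\]

\emph{Probability and time.} The discarded events have total probability at most $CKe^{-n\tau^6}$. This is at most $e^{-n\tau^7}$, because $K\le1/\tau$ and $n\tau^6\ge c\tau^{-13}$. The argument applies to every version of the algorithm satisfying \eqref{eq:tol}, and in particular to that of Proposition~\ref{prop:time}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:jss}]
The running time is given by Proposition~\ref{prop:time}. The lower bound in \eqref{eq:tau} holds because $\delta\le1/19$. If $\tau\le\eta$, and in particular if $n^\delta\ge1/\eta$, then Theorem~\ref{thm:main} applies, with $n\tau^7=\Omega(n^{1-7\delta})$. If $\tau>\eta$, the error term makes the claim trivial. Indeed, on the event $\opnorm W\le3$ of (T2), every $\sigma^*\in\{\pm1\}^n$ satisfies
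\[
\frac1nH(\sigma^*)\ge-3\ge\frac{\calP_\beta}\beta-\Big(\frac{\calP_\beta}\beta+3\Big)\frac\tau\eta=\frac{\calP_\beta}\beta-O_\eps(n^{-\delta}).\qedhere
\]
\end{proof}

\section{Discussion \& Open Problems}

\subsection{Other steps and other models}
Sections~\ref{sec:sde} and~\ref{sec:energy} use the covariances only through the three conclusions of Theorem~\ref{thm:cov}. Any Gaussian step with those properties therefore has the same guarantee, whether or not it comes from a resolvent. For a mixed $p$-spin model, the Hessian of $H$ varies with the position and It\^o's formula evaluates it along the path. We expect the coupling to remain useful there, but have not carried out this extension.

\subsection{Dependence on the accuracy}
The exponential dependence on $1/\eps^2$ enters in two places: the Lipschitz constant of $B\mapsto X$, and the Gr\"onwall estimate in Theorem~\ref{thm:coupling}. In view of \cite{HCKO}, it is natural to ask whether PHA also succeeds when $\eta$ and $\gamma$ are polynomial in $\eps$.

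\appendix

\section{Standard Tools}\label{app:tools}

Besides elementary It\^o calculus, we use the following facts. In each, $a>0$.

\begin{enumerate}
\item[(T1)] \textbf{Gaussian concentration} \cite[Theorem 5.6]{BLM13}. If $f$ is a real $\ell$-Lipschitz function of a standard Gaussian vector, then $\Pr(|f-\E f|\ge a)\le2e^{-a^2/(2\ell^2)}$. In particular, $\E|f-\E f|\le C\ell$.

\item[(T2)] \textbf{Norm of a GOE matrix} \cite[Theorem II.11]{DS01}. $\Pr(\opnorm W>3)\le2e^{-n/4}$.

\item[(T3)] \textbf{Exponential martingale inequality} \cite[Chapter IV, \S3]{RY99}. If $N$ is a continuous local martingale with $N_0=0$ and $b>0$, then
\[
\Pr\Big(\sup_{t\le T}|N_t|\ge a,\ [N]_T\le b\Big)\le2e^{-a^2/(2b)}.
\]

\item[(T4)] \textbf{Clark's formula} \cite[Proposition 1.3.14]{Nua06}. Let $\Psi=\psi(B_{r_1},\dots,B_{r_d})$, where $r_l\le T$ and $\psi$ is smooth with bounded gradient. Then $\Psi=\E\Psi+\int_0^Th_t\,dB_t$, where
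\[
h_t=\E\Big[\sum_{l:\,r_l>t}\partial_l\psi(B_{r_1},\dots,B_{r_d})\ \Big|\ (B_s)_{s\le t}\Big].
\]

\item[(T5)] \textbf{Hoeffding and Hanson--Wright inequalities} \cite[Chapters 2 and 6]{Ver18}. Let $\xi$ have independent centered coordinates bounded by $2$. For a fixed vector $y$ and a fixed matrix $U$,
\begin{gather*}
\Pr(|y\cdot\xi|\ge a)\le2e^{-ca^2/(y\cdot y)},\\
\Pr\big(|\xi\cdot U\xi-\E\,\xi\cdot U\xi|\ge a\big)\le2\exp\big(-c\min\{a^2/\norm U_{\mathsf F}^2,\ a/\opnorm U\}\big).
\end{gather*}

\item[(T6)] \textbf{Chebyshev iteration} \cite[\S12.3]{Saa03}. For $b>a$ and $\rho\in(0,1)$, there is an explicit polynomial $p$ of degree $O(\sqrt{b/a}\,\log(2/\rho))$ with $|xp(x)-1|\le\rho$ on $[a,b]$. A three-term recurrence computes $p(S)y$ with $O(\deg p)$ multiplications of a vector by $S$.
\end{enumerate}

\end{document}
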